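# The class of exchangeable random graphs with finite degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the connected rooted random graphs with labels in $\mathbb R_+$ that are invariant under relabeling and in which every vertex has finitely many neighbors in each bounded set of labels. Unlike graphex models, these graphs may have infinitely many edges in a bounded window, so Kallenberg's representation theorem does not apply. We prove that each of them is generated by a *graphoning*: a symmetric function $W:X^2\to[0,1]$ on a standard Borel space whose reference measure need not be $\sigma$-finite. The general member of the class is a tree-like gluing of $\sigma$-finite pieces. As a consequence, we determine every local limit that can be obtained by sampling vertices at a vanishing rate from arbitrary graphs. We also show that every graph sequence that converges in the sense of Frenkel, at any density, has a graphoning as its limit. Finally, for every $\tau>2$, the class contains a growing family of finite graphs with bounded average degree and power-law exponent $\tau$.

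**Contents.** 1. Introduction · 2. Background · 3. Examples · 4. Random Graphs Generated by Graphonings · 5. Representation Theorem for Exchangeable Graphs with Finite Degrees · 6. Sampling Limits and Graph Limits · 7. Degree Distributions with Finite Mean · 8. Discussion

## 1. Introduction

A network data set is often a small part of a much larger population, and a typical vertex in it has only a few observed neighbors. A statistical theory for such data should begin by saying which distributions they can have. If vertices are sampled at random, their labels carry no information, and a larger sample extends a smaller one. The task is to describe all random graphs with these two properties, exchangeability and projectivity.

Answers are known in two regimes. For samples with a fixed number of vertices, the Aldous–Hoover theorem [Ald81, Hoo79] leads to graphons, whose graphs are dense or empty. For samples with finitely many edges, Veitch and Roy [VR15], following Caron and Fox [CF17], used Kallenberg's theorem [Kal90] to arrive at graphexes, whose graphs can be sparse. Neither answer describes the regime of bounded average degree. A nonzero integrable graphex kernel produces on the order of $\nu^2$ edges at size $\nu$, but only $o(\nu^2)$ vertices [VR15, Thms. 5.3, 5.4].

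We keep the symmetry of [VR15] and weaken its finiteness assumption. Vertices are still labeled by positive reals, and the sample of size $\nu$ still uses the labels up to $\nu$. We require only that *degrees* in each sample be finite, and we observe the connected component of a distinguished root. The edge set is then no longer a locally finite measure, and a new representation theorem is needed. That theorem is our main result.

The parameter is a quadruple $\mathcal W=(X,\mu,W,\lambda)$. Here $\mu$ is a measure on a standard Borel space $X$, the function $W:X^2\to[0,1]$ is symmetric with $\int W(x,y)\,\mu(dy)<\infty$, and $\lambda$ is a probability measure. Following Frenkel [Fre18], we call $\mathcal W$ a graphoning. Informally, it generates a graph $G_\nu(\mathcal W)$ as follows:

- Give the root a type drawn from $\lambda$.
- Let the types of the other vertices be a Poisson process with intensity $\nu\mu$.
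- Join pairs independently with probabilities given by $W$, and keep the component of the root.

The measure $\mu$ need not be $\sigma$-finite. The whole Poisson process then cannot be sampled, but the component of the root can, one layer at a time. We prove the following.

1. Every exchangeable graph with finite degrees is generated by a graphoning. The graph is unimodular exactly when the graphoning can be chosen reversible (Theorem 5.1).
2. The graphoning can be chosen so that every 2-connected part of the graph lies in a set of types on which $\mu$ is $\sigma$-finite (Theorem 5.1). Thus all cycles come from ordinary kernels, glued along a tree.
3. A random rooted graph is a local limit of vertex samples, taken at a vanishing rate from any graphs whatever, if and only if it is some $G_1(\mathcal W)$ (Theorem 6.2). Its law determines the limits at all other sampling scales, and can be estimated from one sample (Theorem 6.4).
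4. Every convergent graph sequence in Frenkel's theory, which interpolates between dense and bounded-degree convergence, has a limiting graphoning (Theorem 6.3). The existence of such limits was left open in [Fre18].
5. For every $\tau>2$, there is an explicit graphoning whose graphs are finite, have on the order of $\nu^\tau$ vertices and edges, and have a limiting degree distribution with tail $cj^{-\tau}$ (Theorem 7.1).

Section 2 discusses earlier work and Section 3 gives examples. Section 4 constructs the graphs generated by a graphoning, and Section 5 proves the representation theorem. Sections 6 and 7 treat limits and degree distributions.

## 2. Background

### 2.1. Models from symmetries

Orbanz and Roy [OR15] asked for a probabilistic symmetry that yields useful models of sparse networks. Graphexes [VR15, BCCH18] give one answer, and they produce power-law degree distributions with exponents between one and two [CPR23]. Bloem-Reddy, Foster, Mathieu and Teh [BFMT18] point out that exponents above two are observed in data but lie beyond the existing exchangeable models. Poisson graphs on locally finite latent spaces do have bounded average degree. Rinke and Weber [RW26] study them through the exchangeability of their restrictions to bounded latent regions. There the latent space is assumed, whereas we derive it.

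### 2.2. Models from sampling

Graphexes describe what is seen when each vertex of a large graph is kept with a probability $p$ so small that only finitely many edges survive [VR19, BCCV19]. We allow the larger values of $p$ at which degrees stay finite. The appropriate limit is then the local limit of Benjamini and Schramm [BS01]. Local limits of finite graphs are unimodular [AL07], but unimodularity alone provides no conditional independence. Sampling at a vanishing rate provides it. Theorem 6.2 is in this sense a graph analogue of Mecke's theorem that the point processes that are $p$-thinnings for every $p$ are the Cox processes [Mec68].

### 2.3. Graph limits at intermediate density

For a finite graph $H$ with degrees at most $d$, where $d\ge1$, and a connected graph $F$, Frenkel [Fre18] defines
$$t(F,H,d)=\frac{\hom(F,H)}{|H|\,d^{|F|-1}},\tag{2.1}$$
where $|H|$ is the number of vertices. A sequence $(H_n,d_n)$ converges if all these densities do. This is dense convergence when $d_n=|H_n|$, and local convergence when $d_n$ is constant. Frenkel introduced graphonings as candidate limits. He constructed them for hypercubes, projective planes and other regular sequences with few short cycles, and obtained weaker limit objects for general sequences with few short cycles.

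Our proof borrows two ideas. From Aldous [Ald81] we take the device of describing a vertex by its relation to a second, auxiliary half of the exchangeable structure. From Frenkel we take the use of lower-dimensional measures to represent edges that lie on no cycle.

## 3. Examples

### 3.1. Graphons, graphexes and geometric graphs

If $\mu$ is $\sigma$-finite, the informal construction is literal. A probability measure gives the component of the root in a graphon model, and Lebesgue measure on $\mathbb R_+$ gives that in a graphex model. The star function $S$ of a graphex is included by giving each type $x$ a private interval of leaf types, of length $S(x)$. Taking $X=\mathbb R^d$ and $W$ a function of distance gives random geometric graphs, which have bounded mean degree and positive clustering.

### 3.2. Trees

Let $X$ be the flat two-dimensional torus, $\lambda$ area, and $\mu$ one-dimensional Hausdorff measure. Let $W(x,y)=1$ when $x$ and $y$ are at distance $1/(2\pi)$, and $W(x,y)=0$ otherwise. Distinct circles meet in a $\mu$-null set, so $G_\nu$ is the Poisson$(\nu)$ branching tree. This is the local limit of sparse Erdős–Rényi graphs. The construction in Section 5 similarly gives the multitype Poisson trees that arise from the kernels of [BJR07] and the $L^p$ graphons of [BCCZ19].

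### 3.3. Trees of cliques

Let $X=[0,1]^2$, let $\lambda$ be area, and let $\mu$ be the sum of the length measures of all horizontal and vertical segments. Join two points when they share a coordinate. Each vertex of $G_\nu$ lies in two cliques, and the cliques are glued along a tree. This is the limit of sampling $K_n\,\square\,K_n$ at rate $\nu/n$.

### 3.4. Graphings

If $W$ is the adjacency relation of a graphing and $\mu$ is counting measure, each vertex of the graphing is replaced by a Poisson number of copies.

## 4. Random Graphs Generated by Graphonings

All graphs are simple. A *rooted graph* is a connected graph with finite degrees and a distinguished vertex $o$, considered up to isomorphism. We write $B_r(G)$ for the ball of radius $r$ about $o$. Random rooted graphs converge when all their balls converge in distribution.

A random rooted graph is *unimodular* if $\mathbb E\sum_u f(G,o,u)=\mathbb E\sum_u f(G,u,o)$ for every isomorphism-invariant Borel $f\geq 0$. It suffices to check this for $f$ supported on adjacent pairs [AL07, Prop. 2.2]. The property is preserved by limits and by i.i.d. marking of the vertices.

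**Definition 4.1.** The *$p$-sampling* $\mathsf S_pG$ is obtained by keeping the root, keeping every other vertex independently with probability $p$, and taking the component of the root. A family $(G_\nu)_{\nu>0}$ is *consistent* if $\mathsf S_pG_\nu\overset d=G_{p\nu}$ for all $\nu$ and $0<p\le1$.

The map $\mathsf S_p$ is continuous on laws and preserves unimodularity.

**Definition 4.2.** A *labeled graph* is a countable connected graph whose vertices are a root $o$ and some points of $(0,\infty)$, and in which every vertex has finitely many neighbors in each bounded set. Its *truncation* $\Gamma_\nu$ is the component of $o$ after the vertices larger than $\nu$ are deleted. A random labeled graph is *exchangeable* if its law is invariant under every *swap*, that is, every exchange by translation of two disjoint bounded intervals of equal length.

We also use labeled graphs with labels in $\mathbb R$ or $(-\infty,0]$. Listing the neighbors of each vertex by distance from zero lets us address the vertices by finite words. This makes the labeled graphs a standard Borel space, with a Borel enumeration of the vertices.

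**Lemma 4.3.** *If $\Gamma$ is exchangeable, the labels of $\Gamma_\nu$ are i.i.d. uniform on $(0,\nu]$ given its isomorphism class, and the unlabeled truncations are consistent. Every consistent family arises in this way from a unique exchangeable law.*

*Proof.* Consider a swap-invariant measure on $k$-tuples of distinct labels. It gives equal mass to all products of $k$ distinct cells of a regular grid. Refining the grid shows that
$$\text{such a measure is a multiple of Lebesgue measure if one of these masses is finite.}\tag{4.1}$$
Apply this to the labels of $B_r(\Gamma_\nu)$, read through a uniformly chosen isomorphism with a fixed graph. This proves the first assertion, and consistency follows.

Conversely, label $G_n$ uniformly in $(0,n]$. These laws are projective, and the union of their projective limit is an exchangeable labeled graph. Uniqueness holds because $\Gamma=\bigcup_n\Gamma_n$. ∎

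**Definition 4.4.** A *graphoning* $\mathcal W=(X,\mu,W,\lambda)$ consists of a standard Borel space $X$, a measure $\mu$, a probability measure $\lambda$, and a symmetric Borel function $W:X^2\to[0,1]$, such that
$$x\mapsto\int_AW(x,y)\,\mu(dy)$$
is finite and Borel for every Borel set $A$. For $A=X$ we call this function $\deg$. The graphoning is *reversible* if the measure $\lambda(dx)W(x,y)\mu(dy)$ is symmetric.

Frenkel's graphonings are reversible and have $\deg\le1$. We impose these conditions only where stated.

The graph $G_\nu=G_\nu(\mathcal W)$ is built in layers. The layer $L_0$ is the root, with a type drawn from $\lambda$. Given $L_0,\dots,L_r$ and their types $x_v$, draw for each nonempty $A\subset L_r$ an independent Poisson process with the finite intensity
$$\nu\prod_{v\in A}W(x_v,y)\prod_{v\in(L_0\cup\dots\cup L_r)\setminus A}(1-W(x_v,y))\,\mu(dy).$$
Each point is the type of a new vertex whose earlier neighbors are exactly $A$. The new vertices form $L_{r+1}$, and pairs of them are joined independently according to $W$.

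Let $F$ be a connected graph on $\{0,\dots,k\}$, rooted at $0$. We take its vertices in a *connected order*, meaning that each nonroot vertex has an earlier neighbor. Suppose that $g\ge0$ is Borel and vanishes unless $W(x_i,x_j)>0$ for every edge $ij$ of $F$. We write
$$\int g=\int\lambda(dx_0)\int\mu(dx_1)\cdots\int\mu(dx_k)\,g(x_0,\dots,x_k).$$
Each nonroot variable ranges over a set $\{W(x_i,\cdot)>0\}$, on which $\mu$ is $\sigma$-finite and depends measurably on $x_i$. Any two connected orders are linked, through connected orders, by transpositions of consecutive vertices. By Tonelli's theorem, the integral therefore does not depend on the order. Put
$$t(F,\mathcal W)=\int\prod_{ij\in F}W(x_i,x_j),\qquad W_F=\prod_{ij\in F}W(x_i,x_j)\prod_{ij\notin F}(1-W(x_i,x_j)),$$
and, for a set $U$ of vertices of $F$,
$$D_U=\int\Big(1-\prod_{i\in U}(1-W(x_i,y))\Big)\mu(dy).$$

Suppose $F=B_r(F)$, and let $U_r(F)$ be the set of vertices at distance less than $r$ from the root. Multiplying the Poisson probabilities of successive layers gives
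$$|\mathrm{Aut}\,F|\;\mathbb P(B_r(G_\nu)\cong F)=\nu^k\int W_F\,e^{-\nu D_{U_r(F)}}.\tag{4.2}$$

It is easier to recognize $G_\nu$ by its subgraph counts. Let $\mathrm{inj}(F,G)$ count the root-preserving embeddings of $F$ in $G$, and let $\mathrm{ind}(F,G)$ count the induced ones.

**Lemma 4.5.** *Suppose $\deg\le M$. A random rooted graph $G$ has the law of $G_\nu$ if and only if $\mathbb E\,\mathrm{inj}(F,G)=\nu^{|F|-1}t(F,\mathcal W)$ for every finite rooted $F$.*

*Proof.* By inclusion–exclusion over edges, the condition is equivalent to
$$\mathbb E\,\mathrm{ind}(F,G)=\nu^{|F|-1}\int W_F\quad\text{for all }F.\tag{4.3}$$
Let $c(F,U;G)$ count the induced embeddings for which no vertex in the image of $U$ has a neighbor outside the image of $F$. Let $\mathcal E_\ell$ be the set of graphs on $\{0,\dots,k+\ell\}$ that induce $F$ on $\{0,\dots,k\}$ and in which each added vertex has a neighbor in $U$. Inclusion–exclusion and the exponential series give
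$$c(F,U;G)=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\sum_{H\in\mathcal E_\ell}\mathrm{ind}(H,G),\tag{4.4}$$
$$\nu^k\int W_Fe^{-\nu D_U}=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\sum_{H\in\mathcal E_\ell}\nu^{k+\ell}\int W_H.\tag{4.5}$$
The second series converges absolutely because $D_U\le M|F|$. Hence (4.3) implies
$$\mathbb E\,c(F,U;G)=\nu^k\int W_Fe^{-\nu D_U}.\tag{4.6}$$
For $U=U_r(F)$, this says that $G$ has the ball probabilities (4.2).

For the converse, fix $F_0$ and $r\ge|F_0|$. Summing over isomorphism classes of $r$-balls,
$$\mathrm{ind}(F_0,G)=\sum_F\frac{\mathrm{ind}(F_0,F)}{|\mathrm{Aut}\,F|}\,c(F,U_r(F);G).\tag{4.7}$$
For finite $G$, substitute (4.4) and collect isomorphic terms to obtain $\sum_H\gamma(H)\,\mathrm{ind}(H,G)$. The matrix $\mathrm{ind}(H,G)$ is triangular with nonzero diagonal, so $\gamma(H)=1[H\cong F_0]$.

Now take expectations in (4.7) with $G=G_\nu$, and substitute (4.2) and (4.5). The same coefficients appear, which gives (4.3). The rearrangement is valid because the sum of the absolute values is at most
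$$\mathbb E\big[|B_r(G_\nu)|^{|F_0|}e^{2\nu M|B_r(G_\nu)|}\big].$$
This is finite, since the size of the ball is dominated by that of $r$ generations of a Poisson$(\nu M)$ branching process. ∎

**Lemma 4.6.** *Let $W^M(x,y)=W(x,y)1[x,y\in X_M]$ for Borel sets $X_M$, and let $\mathcal W^M$ be the resulting graphoning. If $W^M\uparrow W$, then $G_\nu(\mathcal W^M)\to G_\nu(\mathcal W)$. Moreover, $(G_\nu(\mathcal W))_\nu$ is always consistent, and it is unimodular if $\mathcal W$ is reversible.*

*Proof.* By (4.2) and Fatou's lemma, the lower limit of each ball probability is at least the corresponding probability for $\mathcal W$. The latter sum to one, which proves convergence.

Taking $X_M=\{\deg\le M\}$, we may assume for the other claims that $\deg$ is bounded. Sampling multiplies $\mathbb E\,\mathrm{inj}(F,G)$ by $p^{|F|-1}$, so Lemma 4.5 gives consistency.

Next let $F$ be a possible $r$-neighborhood of an edge $01$, and let $U$ consist of the vertices at distance less than $r$ from that edge. Up to the number of automorphisms fixing $0$ and $1$, $c(F,U;G)$ counts the neighbors $u$ of $o$ for which $(o,u)$ has neighborhood $F$. Take $x_0,x_1$ as the outer variables in (4.6). Reversibility shows that the mean is unchanged when $0$ and $1$ are exchanged. This proves unimodularity. ∎

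## 5. Representation Theorem for Exchangeable Graphs with Finite Degrees

**Theorem 5.1.** *A random labeled graph $\Gamma$ is exchangeable if and only if there is a graphoning $\mathcal W$ such that, for every $\nu$, $\Gamma_\nu$ has the law of $G_\nu(\mathcal W)$ with i.i.d. uniform labels. The graphoning can be chosen so that:*

1. *It is reversible if and only if every $\Gamma_\nu$ is unimodular.*
2. *There is a family of Borel subsets of $X$, called charts, each $\sigma$-finite for $\mu$ and with pairwise $\mu$-null intersections, such that almost surely every 2-connected subgraph of $G_\nu(\mathcal W)$ has all its types in one chart.*

Lemmas 4.3 and 4.6 show that graphonings generate exchangeable graphs. For the converse, we extend the labels to all of $\mathbb R$ and define the type of a positive vertex to be what it sees among the negative vertices. The proof has four steps:

1. The neighbors of each vertex have an intensity determined by its type (Lemma 5.2).
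2. Given the type of a new vertex, its edges to earlier vertices are independent. Moreover, a type with two earlier neighbors overlaps the type of the first (Lemma 5.3).
3. The intensities have symmetric densities with respect to a single measure (Lemmas 5.4 and 5.5).
4. The remaining edges, which lie on no cycle, are represented by circles.

### 5.1. Types and intensities

Labeling the unlabeled $\Gamma_{2n}$ uniformly in $(-n,n]$ and proceeding as in Lemma 4.3, we may take $\Gamma$ to be exchangeable with labels in $\mathbb R$. From now on, $\Gamma_\nu$ is the component of the root among the labels in $(0,\nu]$. Vertices in $(-\infty,0]$ are *negative*. All others, including the root, are *positive*. Put $I_n=(n-1,n]$.

Let $Y$ be the space of labeled graphs with negative labels, and let $V(y)$ be the set of labels of $y\in Y$. The *type* $X_v\in Y$ of a positive vertex $v$ is its component in the subgraph induced by $v$ and the negative vertices. The label of $v$ is erased and $v$ becomes the root.

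For $u\notin(-j,0]$, define $X_u^j$ in the same way, using only $u$ and the vertices in $(-j,0]$. Let $\mathcal Y_j$ be the $\sigma$-field on $Y$ generated by the corresponding truncation. These $\sigma$-fields increase and generate the Borel sets. Fix increasing countable algebras $\mathcal A_j$ generating them.

A *frame* of $y\in Y$ is a component of $y$ with its root removed. A frame of $\Gamma$ is a component of its negative part. The frames of $X_v$ are thus the frames of $\Gamma$ adjacent to $v$. A *pointed frame* is a frame with a distinguished vertex.

Let $Z$ be the disjoint union of $Y$ and the space of pointed frames. Put $z_a=X_a$ for a positive vertex $a$. For a negative vertex $a$, let $z_a$ be its frame, pointed at $a$.

Let $E_s\subset Y$ be the event that the label $s$ is adjacent to the root. A measure on $Y$ *charges* $s$ if it gives positive mass to $\{y:s\in V(y)\}$. A finite measure charges at most countably many labels.

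We need to name vertices in a way that survives swaps. A *tag of level $m\ge0$* is a vertex selected by a measurable rule from the component of the root among the labels in $(-T,m]$, for some fixed integer $T$. A tag may be undefined, and statements about it refer to the event that it is defined. Countably many tags name all vertices. Let $\mathcal F_m$ be generated by the component of the root among the labels at most $m$. We write $u\sim R$ if $u$ is adjacent to every vertex of $R$.

**Lemma 5.2.** *Almost surely, for every finite nonempty set $R$ of vertices, there is a finite measure $\Lambda_R$ on $Y$ with*
$$\Lambda_R(A)=\lim_{n\to\infty}\frac1n\#\{u\in(0,n]:u\sim R,\ X_u\in A\},\qquad A\in\textstyle\bigcup_j\mathcal A_j.\tag{5.1}$$

*(a) If $R$ consists of tags of level $m$, and $f\ge0$ on $Y$ may also depend measurably on $\mathcal F_m$, then*
$$\mathbb E\Big[\sum_{u\in I_{m+1},\,u\sim R}f(X_u)\,\Big|\,\mathcal F_m\Big]=\int f\,d\Lambda_R.$$

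*(b) There is a finite kernel $K$ from $Z$ to $Y$ such that, almost surely, $\Lambda_a=K(z_a,\cdot)$ for every vertex $a$. For every $z\in Z$, the measure $K(z,\cdot)$ charges no label outside $V(z)$.*

*Proof.* Let $R$ consist of tags of level $m$. Given $\mathcal F_m$, the finite point processes
$$\xi_n=\sum_{u\in I_n,\,u\sim R}\delta_{X_u},\qquad n>m,$$
are exchangeable, hence conditionally i.i.d. The labels $u>m$ with $u\sim R$ form a locally finite exchangeable simple point process. Such a process is mixed Poisson [Kal05, Ch. 1]. The conditional mean measure $\Lambda_R$ of $\xi_n$ is therefore finite, and the law of large numbers gives (5.1).

Fix $j$ and replace $X_u$ by $X_u^j$ in $\xi_n$. The resulting sequence is exchangeable over all indices $n>m$ and $n\le-T-j$ together. Its two tails have the same averages, so
$$\Lambda_R(A)=\lim_{n\to\infty}\frac1n\#\{u\in(-j-n,-j]:u\sim R,\ X_u^j\in A\},\qquad A\in\mathcal A_j.\tag{5.2}$$
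Thus $\Lambda_R$ is $\mathcal F_m$-measurable up to null sets, which proves (a).

For $R=\{a\}$, the right side of (5.2) is a fixed Borel function of $z_a$. Suppose $\Lambda_a$ charges $s$. Then, for some $j$, the mean measure of the truncated sequence charges $s$. Conditionally on the directing measure of that sequence, each of its countably many charged labels almost surely occurs at some negative index. So $s$ occurs in $X_u^j$ for a negative neighbor $u$ of $a$, and $s\in V(z_a)$.

Define $K(z,\cdot)$ by (5.2) whenever these limits exist and extend to a finite measure $\eta$ that charges no label outside $V(z)$. Otherwise put $K(z,\cdot)=0$. This defines a kernel. Indeed, evaluation on $\bigcup_j\mathcal A_j$ is a Borel injection on finite measures, and the condition on labels is the Borel condition
$$(\eta\otimes\eta)\{(y,y'):V(y)\cap V(y')\not\subset V(z)\}=0.\qquad∎$$

Part (a) transfers identities from actual vertices to their intensities. In particular, almost surely,
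$$\Lambda_{R\cup R'}\le\Lambda_R,\qquad \Lambda_{R\cup\{s\}}=\Lambda_R(\,\cdot\cap E_s)\quad\text{for negative }s.\tag{5.3}$$
Two actual types with a common label have a common frame. Hence, for positive $v$,
$$\Lambda_v\text{-a.e. }y\text{ with }V(y)\cap V(X_v)\ne\emptyset\text{ shares a frame with }X_v.\tag{5.4}$$

The next lemma is the main step. A remote negative vertex adds almost no information to a type. A swap shows that a new positive vertex adds none.

**Lemma 5.3.** *Let $R\cup\{a,b\}$ consist of tags of level $m-1$, and put $g=d\Lambda_{R\cup\{a\}}/d\Lambda_a$. Almost surely, for every neighbor $v\in I_m$ of $b$:*

*(a) $\Lambda_{R\cup\{a,v\}}=g\,\Lambda_{\{a,v\}}$;*

*(b) $\Lambda_{\{a,v\}}$-almost every $y$ has a label in $V(z_a)$.*

*Proof.* For large $j$, swap $I_m$ and $I_{-j}=(-j-1,-j]$. This preserves the law of $\Gamma$, the tags, and $X_u^j$ for all $u>m$. Consider the restrictions to $\mathcal Y_j$ of
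$$\Lambda_a,\qquad\Lambda_{R\cup\{a\}},\qquad\big(\Lambda_{\{a,v\}},\Lambda_{R\cup\{a,v\}}\big)_{v\sim b,\ v\in I}.\tag{5.5}$$
By (5.1), their joint law is the same for $I=I_m$ and $I=I_{-j}$.

(a) Fix $A\in\mathcal A_i$. For $j\ge i$, let $g_j$ be the conditional expectation of $g$ given $\mathcal Y_j$ under the finite measure $\Lambda_a$. Put
$$\Delta_j(v)=\Lambda_{R\cup\{a,v\}}(A)-\int_Ag_j\,d\Lambda_{\{a,v\}}.$$
This is a function of the restrictions in (5.5). For $v\in I_{-j}$, (5.3) gives
$$|\Delta_j(v)|=\Big|\int_{A\cap E_v}(g-g_j)\,d\Lambda_a\Big|\le\|g-g_j\|_{L^1(\Lambda_a)}.$$
The bound tends to zero by martingale convergence. Hence the maximum of $|\Delta_j(v)|$ over the neighbors $v\in I_m$ of $b$ tends to zero in probability. Since $\Lambda_{\{a,v\}}\le\Lambda_a$, we also have
$$\Delta_j(v)\to\Lambda_{R\cup\{a,v\}}(A)-\int_Ag\,d\Lambda_{\{a,v\}}.$$
This proves (a).

(b) Let $D_j$ be the complement of the union of the sets $E_s$ with $s\in(-j,0]$ and $\Lambda_a(E_s)>0$. The sets $D_j\in\mathcal Y_j$ decrease, and each is determined by the restriction of $\Lambda_a$ to $\mathcal Y_j$. For $v\in I_{-j}$, the set $E_v$ is either $\Lambda_a$-null or disjoint from $D_{j+1}$. Therefore
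$$\Lambda_{\{a,v\}}(D_j)=\Lambda_a(D_j\cap E_v)\le\Lambda_a(D_j\setminus D_{j+1})\to0.$$
The swap gives $\Lambda_{\{a,v\}}(\bigcap_jD_j)=0$ for the neighbors $v\in I_m$ of $b$. Every $y$ outside this intersection contains a label charged by $\Lambda_a$, and Lemma 5.2(b) applies. ∎

### 5.2. The reference measure

For a frame $S$, let $Y_S$ be the set of types having $S$ as a frame. For a pointed frame $z=(S,s)$, let $P_z\subset Y_S$ consist of the types in which $s$ is the largest neighbor of the root in $S$. The countably many sets $P_{(S,s)}$ partition $Y_S$. Define a measure on $Y$ by summing over all pointed frames:
$$\mathfrak m(A)=\sum_zK(z,A\cap P_z).$$

Distinct frames of one type have disjoint labels. By Lemma 5.2(b), the terms belonging to frames other than $S$ therefore give no mass to $Y_S$. Consequently, for every $z=(S,s)$,
$$\mathfrak m=K(z,\cdot)\text{ on }P_z,\qquad \mathfrak m|_{Y_S}\text{ is }\sigma\text{-finite and charges no label outside }S.\tag{5.6}$$
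In particular, $\mathfrak m(Y_S\cap Y_{S'})=0$ for $S\ne S'$.

Let $Q(x)$ be the set of types that share a frame with $x$. The restriction of $\mathfrak m$ to $Q(x)$ is the sum of the countably many terms indexed by the pointed frames of $x$, so it depends measurably on $x$. The Radon–Nikodym theorem for kernels gives a Borel function $w:Y^2\to[0,1]$ with the following properties. The function $w(x,\cdot)$ vanishes off $Q(x)$, and it is the $\mathfrak m$-density of $K(x,\cdot)|_{Q(x)}$ whenever this measure is at most $\mathfrak m$.

Let $K_0(x,\cdot)$ be the restriction of $K(x,\cdot)$ to the types with no label in $V(x)$. For every $x$, this measure charges no label at all.

**Lemma 5.4.** *Almost surely, every positive vertex $v$ satisfies*
$$\Lambda_v=w(X_v,\cdot)\,\mathfrak m+K_0(X_v,\cdot).\tag{5.7}$$
*Further, let $v_0=o$ and $v_i\in I_i$ for $1\le i\le k$, with each $v_i$ adjacent to an earlier one. For every $N\subset\{0,\dots,k\}$ with $|N|\ge2$,*
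$$\Lambda_{\{v_i:i\in N\}}=\prod_{i\in N}w(X_{v_i},\cdot)\,\mathfrak m.\tag{5.8}$$

*Proof.* Let $z=(S,s)$ be a pointed frame of $X_v$. Since $P_z\subset E_s$, (5.3) and (5.6) give
$$\Lambda_v=\Lambda_{\{v,s\}}\le\Lambda_s=\mathfrak m\quad\text{on }P_z.$$
Thus $w(X_v,\cdot)$ is the density of $\Lambda_v$ on $Q(X_v)$, and (5.4) gives (5.7). As $K_0$ charges no label, it follows that for every pointed frame $z=(S,s)$ of $\Gamma$,
$$\Lambda_{\{v,s\}}=w(X_v,\cdot)\,\mathfrak m\quad\text{and}\quad\Lambda_s=\mathfrak m\qquad\text{on }P_z.\tag{5.9}$$

Write $N=\{i_1<\dots<i_n\}$ and $a=v_{i_1}$. Apply Lemma 5.3(b) with $v=v_{i_2}$ and $b$ an earlier neighbor of $v$. Together with (5.3) and (5.4), it shows that the left side of (5.8) is concentrated on $Q(X_a)$. So is the right side. It suffices to compare them on $P_z$, for each pointed frame $z=(S,s)$ of $X_a$.

The vertex $s$ is named by a tag of level $i_1$. Apply Lemma 5.3(a) with $s$ in place of $a$, adding $v_{i_2},\dots,v_{i_n}$ in turn. By (5.9), each step multiplies the density on $P_z$ by $w(X_{v_{i_l}},\cdot)$. Finally, including $s$ in the set of vertices does not change the measure on $P_z$, by (5.3). ∎

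The function $w$ need not be symmetric. Some care is needed in correcting this, because the root may have an exceptional type.

**Lemma 5.5.** *There is a symmetric Borel function $\tilde w:Y^2\to[0,1]$, vanishing on pairs with no common frame, such that almost surely $\tilde w(X_v,\cdot)=w(X_v,\cdot)$ holds $\mathfrak m$-a.e. for every positive $v$.*

*Proof.* Let $s,s'$ be negative tags of level $m$, and let $f\ge0$ be bounded, $\mathcal F_m$-measurable and supported on $P_{z_s}\times P_{z_{s'}}$. Sum $f(X_u,X_{u'})$ over the adjacent pairs with $u\sim s$, $u'\sim s'$, $u\in I_{m+1}$ and $u'\in I_{m+2}$. By Lemma 5.2(a) and (5.9), the conditional mean of this sum given $\mathcal F_m$ is
$$\iint f(y,y')\,w(y,y')\,\mathfrak m(dy)\,\mathfrak m(dy').$$
Swapping the two intervals leaves the conditional mean unchanged and replaces $w(y,y')$ by $w(y',y)$. Hence $w$ is symmetric almost everywhere on $Y_S^2$, for every frame $S$ of $\Gamma$.

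Call $x\in Y_S$ *regular at $S$* if $w(x,y)=w(y,x)$ for $\mathfrak m$-a.e. $y\in Y_S$. Let $\chi(x,y)$ be the indicator that $x$ is regular at every frame it shares with $y$. This is a Borel function. Put
$$\tilde w(x,y)=\max\{w(x,y)\chi(y,x),\ w(y,x)\chi(x,y)\}.$$
Let $S$ be a frame of $x=X_v$. By (5.6) and Fubini's theorem, almost every $y\in Y_S$ shares only $S$ with $x$ and is regular at $S$. The first entry of the maximum then equals $w(x,y)$. The second is zero if $x$ is not regular at $S$, and otherwise equals $w(x,y)$ almost everywhere. ∎

### 5.3. Proof of Theorem 5.1

*The graphoning.* Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $X=Y\times\mathbb T$. Let $\lambda_0$ be the law of $X_o$, and put $\lambda=\lambda_0\otimes\mathrm{Leb}$. Fix a Borel injection $\iota:Y\to(0,1/8)$.

For $\zeta=(x,\alpha)\in X$, define a finite measure $J_\zeta$ on pairs $(y,\beta)$ as follows. The marginal of $y$ is $K_0(x,\cdot)$, and given $y$, the point $\beta$ is uniform on the circle with center $\alpha$ and radius $\iota(x)+\iota(y)$. Put
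$$\mu=\sum_zK(z,\cdot\cap P_z)\otimes\mathrm{Leb}+\sum_{\zeta\in X}J_\zeta,$$
$$W((x,\alpha),(y,\beta))=\begin{cases}\tilde w(x,y)&\text{if $x$ and $y$ share a frame,}\\ 1[\mathrm{dist}(\alpha,\beta)=\iota(x)+\iota(y)]&\text{otherwise.}\end{cases}$$

For distinct points $\zeta_i=(x_i,\alpha_i)$, $1\le i\le n$, we claim that
$$\prod_{i=1}^nW(\zeta_i,\cdot)\,\mu=\Big(\prod_{i=1}^n\tilde w(x_i,\cdot)\,\mathfrak m\Big)\otimes\mathrm{Leb}+1[n=1]\,J_{\zeta_1}.\tag{5.10}$$
The first sum in $\mu$ gives the first term, because circles have area zero. Under any $J_\zeta$, almost no $y$ shares a frame with $x_i$, because $K_0$ charges no label. If $\zeta=\zeta_i$, then $W(\zeta_i,\cdot)=1$ holds $J_\zeta$-a.e. If $\zeta\ne\zeta_i$, then for each $y$ the two circles differ in center or radius, so they meet in a finite set. Hence $W(\zeta_i,\cdot)=0$ holds $J_\zeta$-a.e. This proves (5.10).

In particular, $(x,\alpha)$ has degree
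$$d(x)=\int\tilde w(x,y)\,\mathfrak m(dy)+K_0(x,Y).$$
By Lemmas 5.4 and 5.5, $d(X_v)=\Lambda_v(Y)<\infty$ for every positive vertex. Let $W^M$ be $W$ multiplied by $1[d(x)\le M,\ d(y)\le M]$. Our graphoning $\mathcal W$ has the kernel $\lim_MW^M$, whose degrees are finite everywhere.

*Identification of the law.* Delete from $\Gamma_\nu$ the edges having an endpoint $v$ with $d(X_v)>M$, and let $\Gamma_\nu^M$ be the component of the root. Let $F$ be in a connected order on $\{0,\dots,k\}$, with $k\ge1$. Consider the root-preserving embeddings of $F$ among the positive vertices with $d(X_v)\le M$.

We compute the expected number of these embeddings with $v_i\in I_i$ for all $i\geq1$. Apply Lemma 5.2(a) to $v_k,\dots,v_1$ in turn. The intensity of the type of $v_l$ is given by (5.7) if $l$ has one earlier neighbor in $F$, and by (5.8) otherwise.

By Lemma 5.5, these intensities are the $Y$-marginals of the kernels (5.10). In the integral defining $t(F,\mathcal W^M)$, each torus coordinate has a diffuse conditional law. The points are thus almost everywhere distinct, and (5.10) applies. The expected number is therefore $t(F,\mathcal W^M)$.

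Swaps of positive labels do not change types. So (4.1) gives
$$\mathbb E\,\mathrm{inj}(F,\Gamma_\nu^M)=\nu^k\,t(F,\mathcal W^M).$$
By Lemma 4.5, $\Gamma_\nu^M\overset d=G_\nu(\mathcal W^M)$. Each ball of $\Gamma_\nu^M$ equals that of $\Gamma_\nu$ for large $M$. Lemma 4.6 now gives $\Gamma_\nu\overset d=G_\nu(\mathcal W)$, and Lemma 4.3 identifies the labels.

*Reversibility.* One direction is Lemma 4.6. Suppose that every $\Gamma_\nu$ is unimodular. By Lemma 5.2,
$$\eta:=\mathbb E\sum_{u\in I_1,\,u\sim o}\delta_{(X_o,X_u)}=\lambda_0(dx)K(x,dy).$$
Let $\eta_M$ be the finite measure obtained by requiring that $o$ and $u$ each have at most $M$ neighbors in $I_1\cup\{o\}$.

The component of the root among the labels in $(-j,1]$ is a uniformly labeled unimodular graph. Give the root an independent uniform label as well. Apply unimodularity to the adjacent pairs that have both labels in $I_1$ and satisfy the degree restriction. It shows that $\eta_M$ is symmetric on $\mathcal Y_j\otimes\mathcal Y_j$. Letting $j$ and then $M$ tend to infinity, we find that $\eta$ is symmetric.

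Given $(x,y)$, the torus coordinates in $\lambda(d\zeta)W(\zeta,\zeta')\mu(d\zeta')$ are independent and uniform if $x$ and $y$ share a frame. Otherwise they form a uniform pair at distance $\iota(x)+\iota(y)$. Both laws are symmetric, as is the restriction to $d<\infty$. Hence $\mathcal W$ is reversible.

*Charts.* Take the sets $Y_S\times\mathbb T$. The measures $J_\zeta$ vanish on them, so the claims about $\mu$ follow from (5.6).

On the event $B_r(G_\nu)\cong F$, the joint law of the types is absolutely continuous with respect to the iterated kernels (5.10), taken along a connected order of $F$. By (5.6), each successive vertex almost surely satisfies one of two alternatives:

- It shares exactly one frame with earlier vertices, and all its earlier neighbors have that frame.
- It shares no frame with earlier vertices, and it has exactly one earlier neighbor.

Form an auxiliary graph by joining each vertex to its frames and adding the edges of the second alternative. Each new vertex is attached by exactly one link, so this graph is a tree. Every edge of $F$ is either a link of the tree or a path of length two through a frame.

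If the tree path between two vertices contains a third vertex, or a link between vertices, then every path between them in $F$ uses that vertex or edge. Hence any two vertices of a 2-connected subgraph share a frame. Since the auxiliary graph is a tree, it is the same frame for all pairs. Exhausting $G_\nu$ by balls completes the proof. ∎

## 6. Sampling Limits and Graph Limits

We now apply the representation to samples from arbitrary populations. The first lemma shows that it is enough to assume convergence at one sampling scale.

**Lemma 6.1.** *Fix $0<p\le1$. The law of $\mathsf S_pG$ determines that of $G$. If $(\mathsf S_pG_n)$ is tight, then so is $(G_n)$.*

*Proof.* Let $F=B_r(F)$. For a set $C\ni o$ inducing a copy of $F$ in $G$, let $\partial C$ be the set of vertices outside $C$ adjacent to the copy of $U_r(F)$. Then
$$\mathbb P(B_r(\mathsf S_qG)\cong F)=q^{|F|-1}\,\mathbb E\sum_C(1-q)^{|\partial C|}.$$
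The expectation is a power series in $1-q$ with nonnegative coefficients, and it converges for $0<q\le1$. The law of $\mathsf S_pG$ determines it for $q\le p$, and hence determines its constant term, $\mathbb P(B_r(G)\cong F)$.

A sequence is tight exactly when, for each $r$, the largest degree of a vertex within distance $r$ of the root is tight. Suppose $G_n$ has such a vertex of degree at least $D$ with probability $\varepsilon$. For large $D$, its sampling then has one of degree at least $pD/2$ with probability at least $\varepsilon p^r/2$. ∎

**Theorem 6.2.** *For a random rooted graph $G$, the following are equivalent:*

1. *There are random rooted graphs $H_n$ and $p_n\to0$ with $\mathsf S_{p_n}H_n\to G$.*
2. *For every $0<p\le1$, $G$ has the law of the $p$-sampling of some random rooted graph.*
3. *$G\overset d=G_1(\mathcal W)$ for some graphoning $\mathcal W$.*

*In this case $\mathsf S_{\nu p_n}H_n\to G_\nu(\mathcal W)$ for every $\nu>0$, and these laws are determined by that of $G$. If the $H_n$ are finite graphs with uniform roots, $\mathcal W$ can be chosen reversible.*

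*Proof.* Consistency gives (3)⇒(2), and (2)⇒(1) is immediate. Assume (1). For $\nu\le1$, the graphs $\mathsf S_{\nu p_n}H_n$ converge by continuity. For $\nu>1$, they are tight by Lemma 6.1, and every subsequential limit has $G$ as its $(1/\nu)$-sampling. By the same lemma the limit is unique and is determined by the law of $G$.

The limits form a consistent family, which is unimodular when the roots are uniform in finite graphs. Apply Lemma 4.3 and Theorem 5.1. ∎

Sampling at rate $1/d$ turns the densities (2.1) into expected subgraph counts. This gives the limit objects.

**Theorem 6.3.** *Let $H_n$ be finite graphs with degrees at most $d_n$, where $d_n\ge1$. Suppose that $t(F,H_n,d_n)$ converges for every connected $F$. Then there is a reversible graphoning $\mathcal W$, with $\deg\le1$ everywhere, such that*
$$t(F,H_n,d_n)\to t(F,\mathcal W)\quad\text{for every connected }F.$$

*Proof.* We may pass to subsequences. If $d_n\to d<\infty$, the graphs converge locally. Their limit is represented by a graphing [Lov12, Ch. 18], and we take $\mu$ to be counting measure divided by $d$.

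Suppose $d_n\to\infty$. Root $H_n$ uniformly and put $p_n=1/d_n$. Ball sizes in $\mathsf S_{p_n}H_n$ are dominated by those of a binomial branching process with mean at most one, so all their moments are bounded. Along a subsequence, Theorem 6.2 gives a limit $G_1(\mathcal W)$ with $\mathcal W$ reversible. Noninjective homomorphisms contribute $O(1/d_n)$ to (2.1). Uniform integrability therefore gives
$$\lim_nt(F,H_n,d_n)=\mathbb E\,\mathrm{inj}(F,G_1(\mathcal W)).$$

Taking $F$ to be a star rooted at its center, we get $\int\deg^k\,d\lambda\le1$ for all $k$. Thus $\deg\le1$ holds $\lambda$-a.e. If $\lambda(A)=0$, reversibility gives $\int_AW(x,y)\,\mu(dy)=0$ for $\lambda$-a.e. $x$. By induction on the layers, almost surely no vertex has its type in $A$. We may therefore set $W$ to zero whenever either argument has degree greater than one. Lemma 4.5 completes the proof. ∎

Finally, the law of $G_1$ can be learned from a single observed graph.

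**Theorem 6.4.** *Let $H_n$ be deterministic finite graphs with uniform roots. Suppose $p_n\to0$, $p_n|H_n|\to\infty$, and $\mathsf S_{p_n}H_n\to G$. Keep every vertex of $H_n$ independently with probability $p_n$. The fraction of vertices of the induced subgraph whose $r$-ball is isomorphic to $F$ converges in probability to $\mathbb P(B_r(G)\cong F)$.*

*Proof.* Let $o,o'$ be independent uniform vertices. Let $C,C'$ be the vertex sets of their $r$-balls in two independent samples, conditioned to contain $o$ and $o'$ respectively. The union of the two samples can be embedded in one of rate $2p_n$, together with $o$ and $o'$.

If $C$ and $C'$ meet or are adjacent, then $o'$ lies in, or is adjacent in $H_n$ to, the $2r$-ball of $o$ in this larger sample. The number of such vertices is $O_{\mathbb P}(1/p_n)$, since otherwise $(\mathsf S_{3p_n}H_n)$ would not be tight. So $C$ and $C'$ are disjoint and nonadjacent with probability tending to one.

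A given disjoint, nonadjacent pair occurs as the two balls in a *single* sample containing $o,o'$ with probability
$$p_n^{|C|+|C'|-2}(1-p_n)^{|\partial C\cup\partial C'|}.$$
This is at least its probability under independent samples. The two joint laws are therefore at total variation distance $o(1)$. The number of vertices with ball $F$ thus has variance $o(p_n^2|H_n|^2)$, and Chebyshev's inequality applies. ∎

## 7. Degree Distributions with Finite Mean

The graphs $G_\nu$ may be infinite, but they need not be. We now exhibit a graphoning whose graphs are finite and nested, as graphex models are, and have bounded average degree.

Fix $\tau>2$, put $h=\tau/(\tau-1)\in(1,2)$, and choose $1<b<h$. Let $X=[1,\infty)\cup\{*\}$, let $\mu$ be Lebesgue measure on $[1,\infty)$, and let $\lambda=\delta_*$. Put $W(*,*)=0$ and
$$W(x,y)=\max(x,y)^{-h},\qquad W(*,y)=y^{-b}.$$
This kernel violates the local finiteness conditions of [VR15, Thm. 4.9]: the full Poisson graph has infinitely many edges at every size. Let $v_\nu$, $e_\nu$ and $N_{\nu,j}$ count the vertices, the edges and the vertices of degree $j$ in the root component $G_\nu$.

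**Theorem 7.1.** *Every $G_\nu$ is almost surely finite. There are constants $q_j\geq 0$, with $\sum_jjq_j<\infty$ and $q_j\sim(\tau-1)\tau^{\tau-1}j^{-\tau}$, such that in probability as $\nu\to\infty$,*
$$\frac{N_{\nu,j}}{\nu^\tau}\to q_j,\qquad\frac{v_\nu}{\nu^\tau}\to\sum_jq_j,\qquad\frac{e_\nu}{\nu^\tau}\to\frac12\sum_jjq_j.$$

*Proof.* We may assume $\nu\ge1$. Put $n=\nu^\tau$ and divide all types by $L=\nu^{\tau-1}$. They become a rate $n$ Poisson process on $[1/L,\infty)$, with edge probabilities $\kappa(u,v)/n$, where $\kappa(u,v)=\max(u,v)^{-h}$. Write
$$\delta(u)=\int_0^\infty\kappa(u,v)\,dv=\tau u^{1-h},$$
and fix $A_0$ with $\delta(A_0)\le1/2$.

Let $T_u$ be the Poisson branching process on $(0,\infty)$ with kernel $\kappa$, started from $u$. Define
$$q_j=\int_0^\infty\mathbb P(T_u\text{ is infinite and its root has $j$ children})\,du,\qquad q=\sum_jq_j.$$
Define $q_j^A$ and $q^A$ in the same way, with all types restricted to the window $[1/A,A]$.

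*Vertices outside the window.* Let $\rho(u)$ be the probability that an added point of type $u$ lies in $G_\nu$, and put $R=\int\rho$. Such a point is adjacent to the root, or to a vertex connected to the root without it. The Mecke formula gives
$$\rho(u)\le(Lu)^{-b}+\int\kappa(u,v)\rho(v)\,dv.$$
Integrating over $u>A_0$ gives $R\le A_0+1/(b-1)+R/2$. Applying this with an upper cutoff on types, and then removing the cutoff, shows that $R\le C$ uniformly in $\nu$. Thus $\mathbb Ev_\nu\le1+Cn$, and $G_\nu$ is finite.

The root has expected degree $O(\nu)=o(n)$. Every other edge of $G_\nu$ has an endpoint connected to the root without the other endpoint. The expected number of these edges having an endpoint outside the window is therefore at most $n\varepsilon_A$, where
$$\varepsilon_A=\int_0^{1/A}\delta(u)\,du+C\delta(A)\to0\qquad(A\to\infty).\tag{7.1}$$

*The window.* We use the giant component theorem for a positive continuous kernel on a compact interval [BJR07, Thm. 3.1; vdH24, Chs. 2–3]. It states that the largest component $\mathcal C_A$ of the graph induced on the window has $n(q^A+o_{\mathbb P}(1))$ vertices, of which $n(q_j^A+o_{\mathbb P}(1))$ have degree $j$ in that graph.

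For small $\epsilon$, the process restricted to $[\epsilon,2\epsilon]$ has mean offspring at least $\epsilon(2\epsilon)^{-h}>1$. Hence $q^A>0$ for large $A$. Each vertex in the window is independently adjacent to the root with probability at least $(AL)^{-b}$, and $nL^{-b}=L^{h-b}\to\infty$. So $\mathcal C_A\subset G_\nu$ with probability tending to one. In particular $q^A\le C$.

The process is subcritical above $A_0$, so an infinite $T_u$ almost surely has infinitely many individuals of type at most $A_0$. Each has probability bounded below of having a child that starts an infinite line of descent in $[\epsilon,2\epsilon]$. By Lévy's zero–one law, such a line exists almost surely on survival. Monotone and dominated convergence give $q^A\to q\le C$ and $q_j^A\to q_j$.

*Convergence.* With the root removed, the size of the component of a vertex of type $u$ is dominated by $|T_u|$. Components with fewer than $k$ vertices contribute at most $k$ times the degree of the root to $v_\nu$. Hence
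$$\limsup_\nu\frac{\mathbb Ev_\nu}n\le\int_{1/A}^A\mathbb P(|T_u|\ge k)\,du+2\varepsilon_A.$$
Letting $k$ and then $A$ tend to infinity bounds the left side by $q$. Together with (7.1), this shows that for large $A$ all but an arbitrarily small fraction of the vertices of $G_\nu$ lie in $\mathcal C_A$ and have the same degree there, with probability arbitrarily close to one. The limits of $v_\nu/n$ and $N_{\nu,j}/n$ follow.

For fixed $A$, the degrees of the vertices in the window are dominated by $1+\mathrm{Poi}(\delta(1/A))$. With (7.1), this gives
$$\lim_{J\to\infty}\limsup_\nu\ \frac1n\,\mathbb E\sum_{j>J}jN_{\nu,j}=0.$$
Hence $\sum_jjq_j<\infty$, and the limit of $e_\nu/n$ follows.

*The tail.* Survival probabilities are bounded below on $(0,1]$, and a child of $u$ has type at most $u$ with probability $1/\tau$. Given $j$ children, the survival probability thus tends to one as $j\to\infty$, uniformly over $u\le1$. Types $u>1$ contribute less than any power of $j$ to the integrals below. Therefore
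$$q_j\sim\int_0^\infty\frac{e^{-\delta(u)}\delta(u)^j}{j!}\,du=(\tau-1)\tau^{\tau-1}\frac{\Gamma(j+1-\tau)}{j!}\sim(\tau-1)\tau^{\tau-1}j^{-\tau}.\qquad∎$$

## 8. Discussion

Exchangeability and projectivity are compatible with bounded average degree, and in that regime they still force a latent variable model. Whatever the population, a sparse vertex sample taken at a vanishing rate looks locally like a Poisson process of types with independent edges. Graphons, graphexes, graphings and branching trees correspond to different choices of the reference measure.

Three questions remain. First, the graphoning is not unique. Lemma 6.1 shows that two graphonings agree at all sizes if they agree at one, but we have no structural description of this equivalence.

Second, Theorem 6.3 does not say which reversible graphonings are limits of finite graphs. For bounded degrees, the corresponding question is that of Aldous and Lyons, and not every graphing is such a limit [BCLV24, BCV25].

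Third, our description is local. Further hypotheses on the population are needed before the graphoning determines global features of a finite sample, such as its largest component.

## References

[Ald81] D. J. Aldous. *Representations for partially exchangeable arrays of random variables.* J. Multivariate Anal. 11 (1981).

[AL07] D. Aldous and R. Lyons. *Processes on unimodular random networks.* Electron. J. Probab. 12 (2007).

[BS01] I. Benjamini and O. Schramm. *Recurrence of distributional limits of finite planar graphs.* Electron. J. Probab. 6 (2001).

[BFMT18] B. Bloem-Reddy, A. Foster, E. Mathieu, and Y. W. Teh. *Sampling and inference for Beta neutral-to-the-left models of sparse networks.* UAI (2018). arXiv:1807.03113.

[BJR07] B. Bollobás, S. Janson, and O. Riordan. *The phase transition in inhomogeneous random graphs.* Random Structures Algorithms 31 (2007).

[BCCH18] C. Borgs, J. T. Chayes, H. Cohn, and N. Holden. *Sparse exchangeable graphs and their limits via graphon processes.* J. Mach. Learn. Res. 18 (2018).

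[BCCV19] C. Borgs, J. T. Chayes, H. Cohn, and V. Veitch. *Sampling perspectives on sparse exchangeable graphs.* Ann. Probab. 47 (2019).

[BCCZ19] C. Borgs, J. T. Chayes, H. Cohn, and Y. Zhao. *An $L^p$ theory of sparse graph convergence I.* Trans. Amer. Math. Soc. 372 (2019).

[BCLV24] L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick. *The Aldous–Lyons conjecture I: Subgroup tests.* arXiv:2408.00110.

[BCV25] L. Bowen, M. Chapman, and T. Vidick. *The Aldous–Lyons conjecture II: Undecidability.* arXiv:2501.00173.

[CF17] F. Caron and E. B. Fox. *Sparse graphs using exchangeable random measures.* J. R. Stat. Soc. B 79 (2017).

[CPR23] F. Caron, F. Panero, and J. Rousseau. *On sparsity, power-law, and clustering properties of graphex processes.* Adv. Appl. Probab. 55 (2023).

[Fre18] P. E. Frenkel. *Convergence of graphs with intermediate density.* Trans. Amer. Math. Soc. 370 (2018), 3363–3404.

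[vdH24] R. van der Hofstad. *Random Graphs and Complex Networks, Volume 2.* Cambridge University Press, 2024.

[Hoo79] D. N. Hoover. *Relations on probability spaces and arrays of random variables.* Institute for Advanced Study, 1979.

[Kal90] O. Kallenberg. *Exchangeable random measures in the plane.* J. Theoret. Probab. 3 (1990).

[Kal05] O. Kallenberg. *Probabilistic Symmetries and Invariance Principles.* Springer, 2005.

[Lov12] L. Lovász. *Large Networks and Graph Limits.* American Mathematical Society, 2012.

[Mec68] J. Mecke. *Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse.* Z. Wahrsch. Verw. Gebiete 11 (1968).

[OR15] P. Orbanz and D. M. Roy. *Bayesian models of graphs, arrays and other exchangeable random structures.* IEEE Trans. Pattern Anal. Mach. Intell. 37 (2015).

[RW26] L.-R. Rinke and S. Weber. *Boundedly exchangeable graphs.* arXiv:2608.19065.

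[VR15] V. Veitch and D. M. Roy. *The class of random graphs arising from exchangeable random measures.* arXiv:1512.03099.

[VR19] V. Veitch and D. M. Roy. *Sampling and estimation for (sparse) exchangeable graphs.* Ann. Statist. 47 (2019).
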